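\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,euscript}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{add}[theorem]{Addendum}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eM}{\EuScript M}
\newcommand{\eS}{\EuScript S}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}

\begin{document}
\baselineskip=14pt

\title{An elementary proof of the abelian Livshits theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gogolev and Rodriguez Hertz showed that a H\"older function whose integral vanishes on each homologically trivial periodic orbit of a homologically full transitive Anosov flow is, up to a coboundary, a closed 1-form evaluated on the generator. We reduce this to the classical Livshits theorem in about a page, using only the closing lemma, the density of periodic measures and linear algebra. No covering space, Markov partition, equilibrium state or orbit count is needed. We also show by an example that the regularity of the transfer function was slightly overstated at integer exponents $r\ge2$.
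\end{abstract}
\maketitle

\section{Introduction}

Let $X^t\colon M\to M$ be a transitive Anosov flow with generator $X$. By a theorem of Livshits~\cite{Liv}, the cohomological equation
$$
\phi=L_Xu
$$
with H\"older data $\phi$ can be solved exactly when $\phi$ has zero integral over every periodic orbit. Suppose that we know this only for the orbits which are trivial in homology. Then $\phi$ could also be $\omega(X)$ for a closed 1-form $\omega$, so the most one can hope for is
\begin{equation}\label{eq_ab}
\phi=\omega(X)+L_Xu.
\end{equation}
The \emph{abelian Livshits theorem} of A.~Gogolev and F.~Rodriguez Hertz \cite[Theorem~3.5]{GRH} says that \eqref{eq_ab} does hold if the flow is homologically full.

Their proof takes place on the universal abelian cover. Starting from R.~Sharp's theory of periodic orbits in homology classes~\cite{Sh1}, they show that homologically trivial orbits are dense and deduce that the lifted flow is transitive. They then repeat the construction of Livshits on the cover and correct the solution so that it descends. Pollicott and Sharp~\cite{PS} extended the last two steps to all regular covers, with transitivity of the lift as a hypothesis.

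Sharp~\cite{Sh2} found two other proofs and indicated a third. The shortest takes only a paragraph, but it rests on the weighted equidistribution theorem of Coles and Sharp~\cite{CS} for homologically trivial orbits, and on the fact that an equilibrium state determines its potential up to a coboundary and a constant. The second compares the counting asymptotics of~\cite{Sh1} and~\cite{BaL}, and the third combines equidistribution with strict convexity of pressure. Thus each of these approaches draws its supply of homologically trivial orbits from the thermodynamic formalism.

In this paper we observe that one such orbit is enough, and that it can be built by hand. Suppose that an invariant measure $\mu$ has zero asymptotic cycle and that $\int\phi\,d\mu>0$. Periodic orbits whose measures are close to $\mu$ have positive $\phi$-average, they all pass through one small ball, and their homology classes surround the origin. Hence finitely many of them can be spliced inside the ball, with multiplicities for which their classes cancel exactly. No connecting orbit segments are needed, so there is no error in homology to be repaired. The result is a homologically trivial orbit with positive integral, contrary to the hypothesis. It follows that $\int\phi\,d\mu$ is a linear function of the asymptotic cycle of $\mu$, and this linear function is the class of $\omega$.

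The ingredients have a history. Gluing two orbits of opposite classes is the idea of \cite[Lemma~2.7]{GRH}, where the second orbit is provided by~\cite{Sh1}. Concatenating loops whose displacements surround the origin is a familiar device in rotation theory; see Franks~\cite{Fr} and Ziemian~\cite{Z}. The closest relatives of our Lemma~\ref{lemma_main} that we know are the periodic approximation results for maps with a prescribed rotation vector, due to Garibaldi and Lopes~\cite{GL} and to Motonaga and Shinoda~\cite{MS}. In particular, our choice of orbits parallels \cite[Proposition~2.1]{MS}. What we add is that an argument of this kind yields the whole abelian Livshits theorem. We do not recover the extensions to sets of positive density and to non-abelian covers in~\cite{Sh2,PS}.

Our statement differs from the original in one respect. For $\phi\in C^r$ with $r$ an integer, the preprint~\cite{GRH} asserts that $u\in C^{r-1+\Lip}$. We obtain this for $r=1$. For every integer $r\ge2$ we show that it is false in general, already for ordinary coboundaries, and we obtain $u\in C^{r-\eps}$ for all $\eps>0$ instead.

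\subsection*{Organization}
Section~2 gives the definition of a homologically full flow and states the three classical results that we use. Section~3 contains the proof, followed by an addendum on prime orbits. The remaining sections are complements. In Section~4 we recover the application to the marked length spectrum, and in Section~5 we give the example at integer exponents.

\subsection*{Notation}
The manifold $M$ is closed, connected and Riemannian, and flows are $C^\infty$. A periodic orbit is a loop $\gamma\colon\R/T\Z\to M$, $\gamma(t)=X^t(x)$; it is \emph{prime} if $T$ is the least period of $x$. We write $|\gamma|=T$ and $\int_\gamma\phi=\int_0^T\phi(\gamma(t))\,dt$. The class of $\gamma$ in $H_1(M,\Z)$ is $[\gamma]$, and the invariant probability measure on $\gamma$ is $\mu_\gamma$.

\section{Homologically full flows and periodic orbits}

Let $\eM(X)$ be the set of invariant probability measures with the weak$^*$ topology. The \emph{asymptotic cycle}~\cite{Sch} of a finite, possibly signed, invariant measure $\mu$ is the class $\rho_\mu\in H_1(M,\R)$ determined by
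$$
\langle[\omega],\rho_\mu\rangle=\int\omega(X)\,d\mu\qquad\text{for all closed 1-forms }\omega.
$$
The map $\mu\mapsto\rho_\mu$ is linear and continuous. It sends $\mu_\gamma$ to the real homology class of $\gamma$ divided by $|\gamma|$.

\begin{definition}[\cite{GRH}]
The flow is \emph{homologically full} if $\eS(X)=\{\rho_\mu:\mu\in\eM(X)\}$ is a neighborhood of $0$ in $H_1(M,\R)$.
\end{definition}

The definition in~\cite{Sh1,Sh2} asks for a periodic orbit in every integral class. Since $\eS(X)$ is convex, that condition implies this one. We will not need the converse, which is the difficult direction.

The next three results are standard, and none of them involves the homology of $M$. In each, $X^t$ is a transitive Anosov flow. A \emph{closed $\delta$-pseudo-orbit} is a map $c\colon\R/T\Z\to M$ which runs cyclically through finitely many orbit segments, each of duration at least $1$, and jumps by less than $\delta$ from each segment to the next.

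\begin{theorem}[Closing lemma; {\cite[\S18.1]{KH}, \cite[Chapter~5]{FH}}]\label{thm_closing}
For every $\eps>0$ there is $\delta\in(0,\eps)$ with the following property. If $c\colon\R/T\Z\to M$ is a closed $\delta$-pseudo-orbit, then there are a periodic orbit $\gamma$ and a Lipschitz homeomorphism $s\colon\R/T\Z\to\R/|\gamma|\Z$ such that $|s'-1|\le\eps$ almost everywhere and $d\big(c(t),\gamma(s(t))\big)\le\eps$ for all $t$.\footnote{In~\cite{KH} a pseudo-orbit is a differentiable curve with velocity close to $X$. To pass to that form, spread each jump over a unit of time.}
\end{theorem}

\begin{theorem}[Sigmund~\cite{Sig}]\label{thm_sigmund}
The measures $\mu_\gamma$ are dense in $\eM(X)$.
\end{theorem}

\begin{theorem}[Livshits~\cite{Liv}; regularity by~\cite{LMM,J}]\label{thm_livshits}
Let $\psi$ be H\"older with exponent in $(0,1]$, and suppose that $\int_\gamma\psi=0$ for all periodic orbits $\gamma$. Then $\psi=L_Xu$, where $u$ is continuously differentiable along $X$, H\"older with the same exponent, and unique up to a constant. If $\psi\in C^r$ and $r$ is not an integer, then $u\in C^r$.
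\end{theorem}

\section{The abelian Livshits Theorem}

\begin{theorem}[Gogolev--Rodriguez Hertz]\label{thm_main}
Let $X^t\colon M\to M$ be a homologically full transitive Anosov flow. Suppose that $\phi\in C^r(M)$, $0<r\le\infty$, satisfies $\int_\gamma\phi=0$ whenever $\gamma$ is a periodic orbit with $[\gamma]=0$. Then
$$
\phi=\omega(X)+L_Xu
$$
for a $C^\infty$ closed 1-form $\omega$ and a function $u$ which is continuously differentiable along $X$. If $r$ is not an integer, then $u\in C^r$. If $r$ is an integer, then $u$ is Lipschitz and belongs to $C^{r-\eps}$ for all $\eps\in(0,1)$.
\end{theorem}

\subsection{Splicing periodic orbits}
All the dynamics needed for the reduction to Theorem~\ref{thm_livshits} is in the following lemma.

\begin{lemma}\label{lemma_main}
Let $X^t$ be as above and let $\phi$ be continuous. If $\mu\in\eM(X)$ has $\rho_\mu=0$ and $\int\phi\,d\mu>0$, then some periodic orbit $\gamma$ has $[\gamma]=0$ and $\int_\gamma\phi>0$.
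\end{lemma}

\begin{proof}
Rescale $\phi$ so that $\int\phi\,d\mu>1$. Choose $\eps>0$, less than half the injectivity radius, such that
\begin{equation}\label{eq_eps}
a\,\phi(y)\ge\phi(x)-1\qquad\text{whenever } d(x,y)\le\eps\text{ and }|a-1|\le\eps.
\end{equation}
Take $\delta$ from the closing lemma and an open ball $B$ of radius $\delta/2$ with $\mu(B)>0$. The set
$$
\cU=\Big\{\nu\in\eM(X):\ \nu(B)>0,\ \int\phi\,d\nu>1\Big\}
$$
is open, and it contains $(1-t)\mu+t\eM(X)$ for small $t>0$. So the asymptotic cycles of its elements cover $t\eS(X)$, which is a neighborhood of $0$.

Let $b=\dim H_1(M,\R)$. Pick $b+1$ measures in $\cU$ whose asymptotic cycles are the vertices of a simplex with $0$ in its interior. This is an open condition, so by Sigmund's theorem we can take them to be $\mu_{\gamma_0},\dots,\mu_{\gamma_b}$ for periodic orbits $\gamma_i$. Up to scale, the real homology classes of the $\gamma_i$ satisfy exactly one linear relation. Its coefficients can be taken positive, because $0$ is inside the simplex, and integral, because the classes are lattice vectors. Multiplying by a large multiple of the order of the torsion subgroup, we get integers $n_i\ge1/|\gamma_i|$ with
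\begin{equation}\label{eq_relation}
\sum_i n_i[\gamma_i]=0\quad\text{in }H_1(M,\Z).
\end{equation}

Each $\gamma_i$ meets $B$, so we may start it at a point of $B$. Go $n_0$ times around $\gamma_0$, then $n_1$ times around $\gamma_1$, and so on. This is a closed $\delta$-pseudo-orbit $c$ of duration $T=\sum n_i|\gamma_i|$. Let $\gamma$ and $s$ be given by the closing lemma.

Fill in the jumps of $c$ by paths in $B$. These paths form a loop in $B$, which is contractible, so the filled curve has class $\sum n_i[\gamma_i]=0$. It stays within $2\eps$ of $\gamma\circ s$ (which waits during the jumps), so it is homotopic to $\gamma$. Hence $[\gamma]=0$. Finally, by~\eqref{eq_eps} and because $\mu_{\gamma_i}\in\cU$,
\[
\int_\gamma\phi=\int_0^T\phi\big(\gamma(s(t))\big)s'(t)\,dt\ \ge\ \int_0^T\big(\phi(c(t))-1\big)\,dt=\sum_i n_i\int_{\gamma_i}(\phi-1)>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
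By Lemma~\ref{lemma_main} applied to $\phi$ and $-\phi$, we have $\int\phi\,d\mu=0$ for every finite nonnegative invariant measure $\mu$ with $\rho_\mu=0$.

The same holds for a difference $\mu=\mu_1-\mu_2$ of finite nonnegative invariant measures with $\rho_\mu=0$. Indeed, the positive multiples of $\eS(X)$ cover $H_1(M,\R)$, so there is a finite nonnegative invariant $\nu$ with $\rho_\nu=-\rho_{\mu_1}=-\rho_{\mu_2}$. Then $\phi$ has zero integral against both $\mu_1+\nu$ and $\mu_2+\nu$, and we subtract.

Thus the linear functional $\mu\mapsto\int\phi\,d\mu$ vanishes on the kernel of $\rho$, and so it factors through a linear functional on $H_1(M,\R)$. By de Rham's theorem the latter is given by a smooth closed 1-form $\omega$. In other words,
$$
\int\big(\phi-\omega(X)\big)\,d\mu=0\qquad\text{for all }\mu\in\eM(X).
$$
Take $\mu=\mu_\gamma$ and apply Theorem~\ref{thm_livshits} to the $C^r$ function $\phi-\omega(X)$.
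\end{proof}

\begin{remark}
Until the last sentence we used only the continuity of $\phi$. Also, nothing changes if $H_1(M,\Z)$ is replaced by a quotient group $A$, provided that the image of $\eS(X)$ is a neighborhood of $0$ in $A\otimes\R$. This gives Sharp's version for general abelian covers \cite[Theorem~4.1]{Sh2}.
\end{remark}

\subsection{Prime orbits}
In~\cite{Sh2} the hypothesis is imposed on prime orbits only. This makes no difference unless $H_1(M,\Z)$ has torsion, in which case a homologically trivial orbit may be an iterate of a nontrivial one. The same construction covers this formulation.

\begin{add}
The orbit in Lemma~\ref{lemma_main} can be chosen prime. Hence in Theorem~\ref{thm_main} it suffices to consider prime orbits with $[\gamma]=0$.
\end{add}

\begin{proof}
Anosov flows are expansive~\cite{BW,FH}: there is $\eps_0>0$ such that two orbits which stay within $\eps_0$ of each other for all time, after an increasing change of time, coincide. In the proof of the lemma take $2\eps\le\min(\eps_0,1)$ and take the $\gamma_i$ prime. They are distinct, and we may assume that there are at least two. (If $b=0$, any two prime orbits with measures in $\cU$ satisfy a relation~\eqref{eq_relation}.) Replace each $n_i$ by $Nn_i$ and call the resulting periodic orbit $\eta_N$. Its parameter circle is cut into arcs $I_i$ along which it $\eps$-shadows $\gamma_i$, and the lengths of these arcs tend to infinity with $N$.

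Suppose that $\eta_N$ is an $m$-fold iterate with $m\ge2$. Then it is invariant under rotation of the parameter by $\tau=\lfloor m/2\rfloor|\eta_N|/m$, which lies between $|\eta_N|/3$ and $|\eta_N|/2$. If $I_i$ is the shortest arc, then $I_i+\tau$ contains an arc of length $\min(|I_i|,\tau)$ outside $I_i$. So it overlaps some $I_j$, $j\ne i$, in an arc whose length tends to infinity with $N$. On this arc $\eta_N$ shadows both $\gamma_i$ and $\gamma_j$.

If this happened for infinitely many $N$, then a fixed pair $\gamma_i\neq\gamma_j$ would stay within $2\eps$ of each other for arbitrarily long times, with uniformly bi-Lipschitz changes of time. Centering the time intervals and applying the Arzel\`a--Ascoli theorem, we would contradict expansiveness. So $\eta_N$ is prime for large $N$.
\end{proof}

\section{Marked length spectrum}

The main geometric application in~\cite{GRH} can also be reached without equilibrium states. As in \cite[Section~6]{GRH}, the extra input is the reversibility of geodesics. We use two standard facts about a closed negatively curved manifold $V$. The projection identifies $H_1(T^1V,\R)$ with $H_1(V,\R)$, and each nontrivial free homotopy class contains a unique closed geodesic. In particular, the geodesic flow is homologically full.

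\begin{corollary}[cf.\ {\cite[Theorem~6.1]{GRH}}]
If the marked length spectra $\ell_1,\ell_2$ of two negatively curved metrics on $V$ agree on the homologically trivial free homotopy classes, then $\ell_1=\ell_2$. If $V$ is a surface, the metrics are therefore isometric by the theorem of Croke and Otal~\cite{Cr,Ot}.
\end{corollary}

\begin{proof}
The orbit equivalence between the two geodesic flows gives a H\"older function $a$ with $\int_\gamma a=\ell_2(\gamma)$ for every periodic orbit $\gamma$ of the first flow (see \cite[\S1.1]{BoL}). Theorem~\ref{thm_main} applied to $a-1$ gives $\ell_2(\gamma)-\ell_1(\gamma)=\langle[\omega],[\gamma]\rangle$. Reversing the geodesic preserves the left side and changes the sign of the right side, so both are zero.
\end{proof}

\section{An example at integer exponents}

Both here and in~\cite{GRH}, the regularity of $u$ comes from the classical equation $L_Xu=\phi-\omega(X)$. Journ\'e's lemma~\cite{J} requires a non-integer exponent, and the following example shows that this restriction matters. It is modeled on the familiar function $xy\log\log\frac1{x^2+y^2}$, whose pure second derivatives are continuous while the mixed one is unbounded.

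\begin{proposition}
For every integer $r\ge2$ there are a homologically full transitive Anosov flow and a function $\phi\in C^r$ with zero integral over all periodic orbits, such that \eqref{eq_ab} has no solution with $\omega$ smooth and closed and $u\in C^{r-1+\Lip}$.
\end{proposition}

\begin{proof}
We first find a geodesic flow which is linear in the transverse coordinates $v$ near a periodic orbit, and has there a first integral $P(v)\not\equiv0$ that is a homogeneous polynomial of degree $r$.

For even $r$ take a closed hyperbolic surface. Its geodesic flow is right multiplication by $a_t=\operatorname{diag}(e^{t/2},e^{-t/2})$ on $\Gamma\backslash\mathrm{PSL}(2,\R)$. Conjugate $\Gamma$ so that the orbit of the identity coset has least period $L$. In the coordinates
$$
(\theta,x,y)\mapsto\Gamma a_\theta\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}1&0\\y&1\end{pmatrix},\qquad\theta\in\R/L\Z,\quad v=(x,y)\text{ small},
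$$
we have $X=\partial_\theta-x\partial_x+y\partial_y$. Put $P=(xy)^{r/2}$.

For odd $r$ take a closed complex hyperbolic surface. Its geodesic flow is right multiplication by a one-parameter group $a_t$ on $\Gamma\backslash\mathrm{PU}(2,1)/K_0$, where the circle $K_0$ commutes with $a_t$. This circle acts orthogonally on the root spaces $\mathfrak g_{\pm1}$ and trivially on the one-dimensional root spaces $\mathfrak g_{\pm2}$. Conjugate $\Gamma$ as before and use the coordinates $(\theta,v)\mapsto\Gamma a_\theta\exp(v)K_0$, where $v=v_{-2}+v_{-1}+v_1+v_2$ and $v_j\in\mathfrak g_j$. The flow is $\dot\theta=1$, $\dot v_j=-jv_j$. Going once around the orbit changes $v$ by an element of $K_0$, so $|v|$ and the first integral $P=|v_1|^2v_{-2}(v_2v_{-2})^{(r-3)/2}$ are well defined.

In either case put $q=|v|^2$. Let $u_0$ be a function on $M$ which is zero on the periodic orbit, smooth away from it, and equal to $P\log\log(1/q)$ near it. Then $u_0\in C^1$, and $\phi=L_Xu_0$ has zero integral over all periodic orbits. Near the chosen orbit,
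$$
\phi=\frac{P\,L_Xq}{q}\cdot\frac1{\log q}.
$$
The first factor is homogeneous of degree $r$ in $v$ and smooth for $v\ne0$. Hence the derivatives of $\phi$ of order $j\le r$ are $O(|v|^{r-j}/|\log q|)$. They all tend to $0$ as $v\to0$, so $\phi\in C^r$.

On a ray $v=tw$ with $|w|=1$ and $P(w)\ne0$ we have $u_0=P(w)\,t^r\log\log t^{-2}$. This is $o(t^{r-1})$ but not $O(t^r)$, so $u_0\notin C^{r-1+\Lip}$ by Taylor's formula.

Finally, suppose that $\phi=\omega(X)+L_Xu$ with $u$ continuous. Integrating against invariant measures shows that $[\omega]$ vanishes on $\eS(X)$, so $\omega=df$ with $f$ smooth. The continuous function $u+f-u_0$ is flow invariant, hence constant. Therefore $u\notin C^{r-1+\Lip}$.
\end{proof}

\begin{remark}
The natural substitute at integer exponents is the H\"older--Zygmund class $C^r_*$. By \cite[Theorem~1.4]{BoL} and the comment following it, the function $u$ in Theorem~\ref{thm_main} belongs to $C^r_*$ for every finite $r>0$.
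\end{remark}

\end{document}
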